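# Kinetics of a collisionless medium without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov proved that a collisionless medium moving under a nondegenerate integrable system tends weakly to equilibrium, and asked what happens for more general systems. We consider an arbitrary conservative flow with a first integral and let its speed on the level sets vary in a nondegenerate finite-parameter family. Equilibrium is reached, without time averaging, for all parameters outside a set of Hausdorff dimension at most one. This bound is attained, and neither integrability nor ergodicity is assumed. In particular, for every proper Hamiltonian $H$ whose critical set has measure zero, almost every Hamiltonian $H+s_1H^2+s_2H^3$ brings every initial density to equilibrium. We also prove that gas released from a moving point source fills any rational polygon uniformly, for almost every source velocity below the emission speed. Boshernitzan's conjecture on Keplerian shear is proved outside a set of dimension at most one in every Teichmüller disc.

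## 1. The approach to equilibrium

A gas of non-interacting particles carries its initial density $f$ along a phase flow $\varphi^t$ that preserves a measure $\nu$. The density itself has no pointwise limit in general. Observed mean values may nevertheless converge:

$$
K(t)=\int (f\circ\varphi^{-t})\,g\,d\nu\ \longrightarrow\ \int \bar f g\,d\nu\qquad(t\to\pm\infty).\tag{1.1}
$$

Here $\bar f$ is the time average of $f$ along trajectories. By the ergodic theorem, (1.1) always holds in the Cesàro sense. As an ordinary limit it fails already for the harmonic oscillator.

Developing an idea of Poincaré [2], Kozlov [1] proved (1.1) for the system $\dot x=\omega$, $\dot\omega=0$ on $\mathbb T^n\times\mathbb R^n$, and hence for nondegenerate integrable systems. He left open whether it holds for

$$
\dot x=v(x,\omega),\qquad\dot\omega=0,\tag{1.2}
$$

when the motion in $x$, on a compact manifold, is ergodic for almost all $\omega$ (formula (8.4) of [1]). His proposal was that averaging over $\omega$ should do the work of averaging over time. Taken literally the statement is false, as $\dot x=1$ on the circle shows. The substantial question is how exceptional such failures are.

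Later work has enlarged the class of systems satisfying (1.1). Kozlov and Treschev [3] treated quasi-homogeneous Hamiltonian systems, whose flows on different energy levels are rescaled copies of one another. Thomine [4], who calls (1.1) *Keplerian shear*, proved that it is generic among linear flows on torus bundles, and also treated certain families of suspension flows. Boos and Saussol related it to Rajchman measures and proved it for a family of Chacon transformations [5]. Rates for integrable systems appear in [6], and long-time estimates for nearly integrable systems in [7]. For almost every flat surface, Chaika and Hubert [8] obtained convergence along a set of times of density one.

These results all use special information about the motion on the level sets, or a symmetry relating different levels. We show that typical convergence needs neither. Theorem 1 makes Kozlov's proposal precise. Theorem 2, the main result, gives (1.1) for arbitrary flows under all but a one-dimensional set of changes of speed. Theorem 3 shows that the dimension cannot be lowered.

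## 2. Systems with adjustable speed

Let $H$ be a first integral of $\varphi^t$ with values in an open interval $I$. Let $S\subset\mathbb R^d$ be open, and let $a(s,E)$ be a real $C^\infty$ function on $S\times I$. Multiplying the vector field by $a(s,H)$ gives the flow

$$
\varphi_s^t(x)=\varphi^{\,t\,a(s,H(x))}(x).\tag{2.1}
$$

Put

$$
\mathbf j=(a,\partial_Ea,\dots,\partial_E^da)^T,\qquad W=\det(\mathbf j,\partial_{s_1}\mathbf j,\dots,\partial_{s_d}\mathbf j).
$$

Thus $W$ is the Wronskian in $E$ of $a,\partial_{s_1}a,\dots,\partial_{s_d}a$. We call the family *nondegenerate* if, for every $s$, we have $W(s,E)\ne0$ for almost all $E$. This condition does not involve the flow.

The basic example is

$$
a=1+2s_1E+3s_2E^2,\qquad W=12.\tag{2.2}
$$

If $\varphi^t$ has Hamiltonian $H$, then $\varphi_s^t$ has Hamiltonian $H+s_1H^2+s_2H^3$.

Call a compact box $B\times J\subset S\times I$ with rational vertices *regular* if, for some $c>0$,

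$$
|t\,\mathbf j(s,E)-t'\mathbf j(s',E)|\ge c|t'|\,|s-s'|\qquad(s,s'\in B,\ E\in J,\ t,t'\in\mathbb R).\tag{2.3}
$$

All sufficiently small rational boxes around a point where $W\ne0$ are regular. Indeed, the vector on the left is the image of $(t-t',\,t'(s-s'))$ under the matrix whose columns are $\mathbf j(s,E)$ and the averages of $\partial_{s_i}\mathbf j$ over the segment $[s',s]$. On a small box this matrix is close to a fixed invertible one.

Throughout, $\dim$ means Hausdorff dimension. When $d\ge2$, a set of dimension at most one has Lebesgue measure zero in $S$.

## 3. The theorem on averaging over the levels

Let $\mathcal H$ be a separable Hilbert space. Let $u:I\times\mathbb R\to\mathcal H$ be measurable and satisfy two conditions.

(a) The function $M(E)=\sup_\tau\|u(E,\tau)\|$ is integrable.

(b) For almost every $E$, the function $u(E,\cdot)$ is uniformly continuous, and $T^{-1}\int_\tau^{\tau+T}u(E,\sigma)\,d\sigma\to\bar u(E)$ as $T\to\infty$, uniformly in $\tau$.

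**Theorem 1.** *If $a$ is nondegenerate, there is a set $Z\subset S$ with $\dim Z\le1$ such that, for all $s\notin Z$ and $w\in L^\infty(I)$,*

$$
\lim_{t\to\pm\infty}\int_I w(E)\,u\bigl(E,t\,a(s,E)\bigr)\,dE=\int_I w(E)\,\bar u(E)\,dE\tag{3.1}
$$

*in the norm of $\mathcal H$.*

The integral on the left is an average of $u$ over a long curve in the $(E,\tau)$ plane. This links the problem to Bourgain's circular maximal theorem [9] and its multi-parameter extensions.

Before proving the theorem we establish two lemmas. The first is a version, for bounded vector-valued functions, of the estimates of Gan, Guo and Wang [10] and of Chen, Guo and Yang [11]. Its method, iterated decoupling, comes from those papers and from Pramanik and Seeger [12]. We prove the form we need.

By the *spectrum* of a function we mean the support of its Fourier transform. Put $\gamma_m(z)=(z,\dots,z^m)$ and $p_m=m(m+1)$. We use the decoupling theorem of Bourgain, Demeter and Guth [13], as formulated in [14, Theorem 1.2 and §3.3] and combined with Hölder's inequality:

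*Let $D$ be a power of two. Suppose that $G_1,\dots,G_D$ are Schwartz functions on $\mathbb R^m$, and that the spectrum of $G_i$ lies within distance $AD^{-m}$ of $\gamma_m([\frac{i-1}D,\frac iD])$. Then for every $\varepsilon>0$*

$$
\int\Bigl\|\sum_iG_i\Bigr\|^{p_m}\le C_{m,A,\varepsilon}\,D^{p_m/2-1+\varepsilon}\sum_i\int\|G_i\|^{p_m}.\tag{3.2}
$$

The scalar inequality implies the same inequality, with the same constant, for functions with values in any finite-dimensional Hilbert space. To see this, apply it to the scalar products with a standard Gaussian vector and take expectations.

For $\Omega\ge1$, let $\mathcal B_\Omega(J)$ be the class of measurable $v:J\times\mathbb R\to\mathcal H$ with $\|v\|\le1$ such that every $v(E,\cdot)$ is continuous and has spectrum in $\{\Omega^{-1}\le|\lambda|\le\Omega\}$. By Bernstein's inequality, these functions are Lipschitz in $\tau$ with a constant depending only on $\Omega$.

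**Lemma 1.** *Let $v\in\mathcal B_\Omega([0,1])$, $\Gamma(x)=(1,x,\dots,x^n)$, and*

$$
F(\xi)=\int_0^1v\bigl(x,\xi\cdot\Gamma(x)\bigr)\,dx,\qquad\xi\in\mathbb R^{n+1}.
$$

*Then for all $\eta>0$ and $R\ge1$*

$$
\int_{|\xi|\le R}\|F\|^{p_n}\,d\xi\le C_{n,\Omega,\eta}\,R^{1+\eta}.
$$

*Proof.* Our constants will not depend on $\mathcal H$, so by monotone convergence we may take $\mathcal H$ finite-dimensional. Fix a multiple $N$ of $n!$ and a number $\varepsilon>0$. Constants may depend on $n,\Omega,N,\varepsilon$. It suffices to treat $R=D^N$, where $D\ge2\Omega$ is a power of two.

1) Apply a smooth partition of unity in $\lambda$, made of translates of one bump function at scale $D^{-n}$. The corresponding convolution kernels have bounded $L^1$ norms. So $v$ splits into $O(D^n)$ uniformly bounded functions, each with spectrum in an interval

$$
|\lambda-\lambda_0|\le D^{-n},\qquad|\lambda_0|\ge(2\Omega)^{-1}.\tag{3.3}
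$$

We estimate one such piece, again denoted by $v$. Summing the pieces will cost a factor $CD^{np_n}=CR^{np_n/N}$.

2) Choose a Schwartz function $\psi$ on $\mathbb R^{n+1}$ with spectrum in the unit ball and with $|\psi|\ge1$ on the unit ball. For an interval $J\subset[0,1]$ put

$$
G_J(\xi)=\frac{\psi(\xi/R)}{|J|}\int_Jv\bigl(x,\xi\cdot\Gamma(x)\bigr)\,dx.
$$

This is a Schwartz function. Its spectrum lies within $R^{-1}$ of the set of points $\lambda\Gamma(x)$ with $x\in J$ and $\lambda$ as in (3.3).

Let $A_j(p)$ be the maximum of $\int\|G_J\|^p$ over the intervals of the partition of $[0,1]$ into $D^j$ equal parts. Since $\|G_J(\xi)\|\le C|\psi(\xi/R)|$,

$$
A_N(2)\le CR^{n+1},\qquad A_j(p)\le CA_j(q)\quad(2\le q\le p\le p_n).\tag{3.4}
$$

3) We claim that, for $j\ge1$, $1\le m\le n$ and $mj\le N$,

$$
A_{j-1}(p_m)\le CD^{\varepsilon-p_m/2}A_j(p_m).\tag{3.5}
$$

Let $J=[b,b+\ell]$ be a partition interval of length $\ell=D^{1-j}$, and let $J_1,\dots,J_D$ be its equal parts. Define linear coordinates $y_0,\dots,y_n$ on frequency space by

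$$
y_r(\Gamma(x))=\lambda_0^{-1}\Bigl(\frac{x-b}{\ell}\Bigr)^r.
$$

The linear form $y_r$ has norm $O(\ell^{-r})$. On the spectrum of $G_{J_i}$ we therefore have

$$
(y_1,\dots,y_m)=\frac{\lambda}{\lambda_0}\gamma_m(z)+O(\ell^{-m}R^{-1}),\qquad z\in\Bigl[\frac{i-1}D,\frac iD\Bigr].
$$

Here $\lambda/\lambda_0=1+O(D^{-m})$ and $\ell^{-m}R^{-1}=D^{mj-N-m}\le D^{-m}$.

Pass to the dual coordinates in $\xi$ and fix all of them except those dual to $y_1,\dots,y_m$. The spectrum of a restricted function lies in the projection of the original spectrum, so (3.2) applies. Now integrate over the fixed coordinates; the Jacobian is the same on both sides. Since $G_J=D^{-1}\sum_iG_{J_i}$, we obtain (3.5).

4) Take $m_j=\min(n,\lfloor N/j\rfloor)$ for $j=1,\dots,N$. This sequence is nonincreasing, with $m_1=n$ and $m_N=1$. Moreover,

$$
\sum_{j=1}^N\frac{p_{m_j}}2=\sum_{j=1}^N\sum_{m=1}^{m_j}m=\sum_{m=1}^n m\cdot\frac Nm=nN.
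$$

Alternating (3.5) and (3.4) gives

$$
A_0(p_n)\le CD^{\varepsilon N-nN}R^{n+1}=CR^{1+\varepsilon}.
$$

Including the factor from item 1, we get the bound $CR^{1+\varepsilon+np_n/N}$. It remains to choose $N$ large and $\varepsilon$ small. ∎

**Lemma 2.** *Let $B\times J$ be regular, $v\in\mathcal B_\Omega(J)$, and $\delta,\eta>0$. For $R\ge 1$, let $Z_R$ be the set of $s\in B$ such that*

$$
\Bigl\|\frac1{|J|}\int_Jv\bigl(E,t\,a(s,E)\bigr)\,dE\Bigr\|\ge\delta\quad\text{for some }t\text{ with }R\le|t|\le2R.\tag{3.6}
$$

*Then $Z_R$ is covered by $CR^{1+\eta}$ sets of diameter at most $CR^{-1+\eta}$, with $C$ independent of $R$.*

*Proof.* Fix $n\ge d$ with $d/n\le\eta/2$. We may assume that $R$ is large. Divide $J$ into $\lceil R^{1/n}\rceil$ equal intervals $[b,b+\ell]$, so that $\ell\asymp R^{-1/n}$. If $(s,t)$ satisfies (3.6), the average over one of these intervals also has norm at least $\delta$. Fix an interval and consider the pairs $(s,t)$ for which this happens there.

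For $0\le x\le1$, Taylor's formula gives

$$
t\,a(s,b+\ell x)=\xi\cdot\Gamma(x)+O(R^{-1/n}),\qquad\xi_r=\frac{t\ell^r}{r!}\,\partial_E^ra(s,b),
$$

and $|\xi|\le CR$. Let $F$ be the function of Lemma 1 built from $v(b+\ell x,\tau)$. Since $v$ is Lipschitz in $\tau$, we have $\|F(\xi)\|\ge\delta/2$. For the same reason, $\|F\|\ge\delta/4$ on a ball of fixed radius about $\xi$.

By Lemma 1, a $1$-separated set of such points $\xi$ has at most $CR^{1+\eta/2}$ elements. So all these points lie in that many unit balls.

If $(s,t)$ and $(s',t')$ give points of the same ball, then $|t\,\mathbf j(s,b)-t'\mathbf j(s',b)|\le C\ell^{-d}$. By (2.3), $|s-s'|\le CR^{-1+d/n}$. Summing over the $O(R^{\eta/2})$ intervals proves the lemma. ∎

*Proof of Theorem 1.* Subtracting $\bar u$, we may assume that $\bar u=0$. We set $u=0$ on the null set of $E$ where $M(E)=\infty$ or (b) fails.

1) Let $\vartheta$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\vartheta_r(\tau)=r\vartheta(r\tau)$ and

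$$
u_k=\mathbf 1_{\{M(E)\le k\}}\;u*(\vartheta_k-\vartheta_{1/k}),
$$

where the convolution is in $\tau$. Then $u_k$ is a constant multiple of a function in $\mathcal B_{2k}(I)$.

For fixed $E$, uniform continuity gives $u*\vartheta_k\to u$ uniformly in $\tau$. With $e_T=T^{-1}\mathbf 1_{[0,T]}$ we also have

$$
\|u*\vartheta_r\|_\infty\le\|\vartheta\|_1\|u*e_T\|_\infty+M(E)\,\|\vartheta_r-\vartheta_r*e_T\|_1.
$$

Let $r\to0$ and then $T\to\infty$. By (b), $u*\vartheta_{1/k}\to0$ uniformly in $\tau$. By (a) and dominated convergence,

$$
\int_I\sup_\tau\|u-u_k\|\,dE\to0.\tag{3.7}
$$

2) Apply Lemma 2 to a regular box, a normalized $u_k$ and a rational $\delta>0$. For any $\alpha>1$, the series $\sum_i2^{i(1+\eta-\alpha(1-\eta))}$ converges when $\eta$ is small. Hence the set of $s$ belonging to infinitely many $Z_{2^i}$ has zero $\alpha$-dimensional measure.

Let $Z$ be the union of these sets over the countably many choices of box, $k$ and $\delta$. Then $\dim Z\le1$.

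3) Let $s\notin Z$, and let $B\times J$ be regular with $s\in B$. Then $\int_Ju_k(E,ta(s,E))\,dE\to0$ for every $k$. By (3.7), relation (3.1) holds for $w=\mathbf 1_J$.

These intervals $J$ include all sufficiently small rational intervals around each point of $\{E:W(s,E)\ne0\}$, which is an open set of full measure. Their indicators therefore span a dense subspace of $L^1(M\,dE)$. The norm of the integral in (3.1) is at most $\int|w|M\,dE$ for every $t$, so (3.1) follows for all bounded $w$. ∎

## 4. Gas from a point source

Section 8 of [1] asks whether a source inside a reflecting vessel illuminates it uniformly, and singles out polygons whose angles are rational multiples of $\pi$. The billiard in such a polygon unfolds to the straight-line flow on a compact connected translation surface $\Sigma$.

Write $e_\theta=(\cos\theta,\sin\theta)$, and let $F_\theta^\tau$ be the flow with velocity $e_\theta$ on any such surface $\Sigma$. Let $\mu$ be the normalized area. The theorem of Kerckhoff, Masur and Smillie [15] states that $F_\theta$ is uniquely ergodic for almost every $\theta$.

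Fix a nonsingular point $z$ and a continuous function $h$ on $\Sigma$. For all but countably many $\theta$, the function $u(\theta,\tau)=h(F_\theta^\tau z)$ is defined for every $\tau$. It is bounded and uniformly continuous in $\tau$.

For uniquely ergodic $\theta$ it also has the uniform mean $\int h\,d\mu$. To check this, take any weak limit of normalized length measures on trajectory segments whose lengths tend to infinity. A long segment spends a fraction $O(r)$ of its length within distance $r$ of the cone points, so the limit gives these points no mass. Elsewhere the limit is locally invariant under the flow. By unique ergodicity it equals $\mu$.

Apply Theorem 1 to a countable dense set of functions $h$. For any nondegenerate family and all $s$ outside a set of dimension at most one, we obtain

$$
\int_0^{2\pi}w(\theta)\,h\bigl(F_\theta^{\,ta(s,\theta)}z\bigr)\,d\theta\to\int_0^{2\pi}w\,d\theta\int_\Sigma h\,d\mu\tag{4.1}
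$$

for all bounded $w$ and continuous $h$. We give two applications.

**Corollary 1.** *Let $z$ be an interior point of any rational polygon. At time zero, let a source at $z$ moving with velocity $s$, $|s|<1$, release particles with velocities $s+e_\alpha$, where $\alpha$ is uniformly distributed. For all $s$ outside a set of dimension at most one, the spatial distribution of the particles converges weakly to the uniform distribution as $t\to\infty$.*

*Proof.* Write $s+e_\alpha=a(s,\theta)e_\theta$. The correspondence $\alpha\mapsto\theta$ is a diffeomorphism of the circle, and $\Delta=e_\alpha\cdot e_\theta>0$. Taking the scalar product with $e_\alpha$, and differentiating $|ae_\theta-s|^2=1$ in $s$, we find

$$
a=\frac{1+s\cdot e_\alpha}{\Delta},\qquad\nabla_sa=\frac{e_\alpha}{\Delta}.
$$

For fixed $s$, these three functions span the same space as $\Delta^{-1}$, $\Delta^{-1}\cos\alpha$, $\Delta^{-1}\sin\alpha$. The Wronskian of $1,\cos\alpha,\sin\alpha$ does not vanish. This property survives a change of variable and multiplication by a nonvanishing function. So $W\ne0$, and (4.1) applies with $w=(2\pi)^{-1}d\alpha/d\theta$. ∎

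The initial distribution here is concentrated on a curve in the four-dimensional phase space. Theorems about integrable initial densities do not cover it.

Next, let $A\in SL_2(\mathbb R)$ act on the charts of $\Sigma$. The flat metric of $A\Sigma$ is given by the quadratic form $Q(e)=|Ae|^2$ of determinant one. These forms make up a two-dimensional manifold, the *Teichmüller disc* of $\Sigma$.

Unit-speed motion on $A\Sigma$ is motion on $\Sigma$ with the speed

$$
a=Q(e_\theta)^{-1/2}.\tag{4.2}
$$

This observation also underlies [8]. The angular measure on $A\Sigma$ is $a^2d\theta$.

The forms $Q,\partial_{s_1}Q,\partial_{s_2}Q$ are a basis of all quadratic forms. Hence $a,\partial_{s_1}a,\partial_{s_2}a$ span the same space as $a^3$, $a^3\cos2\theta$, $a^3\sin2\theta$, and $W\ne0$. Relation (4.1) now gives the following.

**Corollary 2.** *Fix any translation surface $\Sigma$ and a nonsingular point $z$. For all surfaces in its Teichmüller disc outside a set of dimension at most one, the wave front at distance $t$ from $z$, weighted by initial angle, becomes uniformly distributed as $t\to\infty$.*

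By Fubini's theorem, almost every surface in the disc has this property at almost every centre. Chaika and Hubert [8] treat every centre on almost every surface, but must omit a set of radii of density zero. Corollary 2 omits no radii, but its exceptional set depends on the centre.

## 5. The theorem on diffusion for arbitrary flows

Let $\varphi^t$ be a measurable flow on a standard Borel space $X$, preserving a measure $\nu$. Assume that $X$ is an increasing union of invariant sets $X_k$ of finite measure. Let $H:X\to I$ be an invariant Borel function.

To treat mean values and spatial densities together, fix a Borel map $\pi$ from $X$ to a standard $\sigma$-finite measure space $(Y,\kappa)$. We assume that

$$
\nu\{x:(\pi(x),H(x))\in\mathcal N\}=0\quad\text{whenever}\quad(\kappa\times\mathrm{Leb})(\mathcal N)=0.\tag{5.1}
$$

For $G\in L^1(\nu)$, let $\Pi G$ be the density of $\pi_*(G\nu)$ with respect to $\kappa$. If $Y$ is a single point, then $\Pi G=\int G\,d\nu$, and (5.1) says only that $H$ has an absolutely continuous distribution.

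**Theorem 2.** *Let $a$ be nondegenerate and let (5.1) hold. There is a set $Z\subset S$ with $\dim Z\le1$ such that, for every $s\notin Z$ and all $f\in L^p(\nu)$, $g\in L^{p'}(\nu)$ with $1\le p\le\infty$, $1/p+1/p'=1$,*

$$
\Pi\bigl(g\cdot f\circ\varphi_s^{-t}\bigr)\to\Pi(g\bar f)\quad\text{in }L^1(\kappa)\text{ as }t\to\pm\infty.\tag{5.2}
$$

*In particular, (1.1) holds for $\varphi_s^t$.*

The set $Z$ does not depend on $f$ or $g$.

*Proof.* In items 1–3 we take $\nu$ finite and $p=2$.

1) By (5.1) we can disintegrate $\nu=\int\nu_E\,dE$, with $\nu_E$ finite and concentrated on $\{H=E\}$. By uniqueness of the disintegration, each $\varphi^t$ preserves almost every $\nu_E$. By Fubini's theorem, for almost every $E$ the set of $t$ for which $\varphi^t$ preserves $\nu_E$ has full measure. This set is a group, so it is all of $\mathbb R$. It follows that $\varphi_s^t$ preserves $\nu$.

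The unitary group $U_E^\tau f=f\circ\varphi^{-\tau}$ on the separable space $L^2(\nu_E)$ is measurable, and hence strongly continuous. So $\tau\mapsto U_E^\tau f$ is uniformly continuous. By von Neumann's theorem its averages over $[\tau,\tau+T]$ converge to $\bar f$. By unitarity the convergence is uniform in $\tau$.

2) Let $q(y,E)$ be the density of the image of $|g|^2\nu$ under $(\pi,H)$. Call $g$ *truncated* if, for some number $L$ and some set $Y_0$ of finite measure, $q\le L$ everywhere and $q=0$ outside $Y_0\times[-L,L]$.

Truncated functions are dense in $L^2(\nu)$. Indeed, multiply an arbitrary $g$ by the indicator of the preimage of $\{q\le L\}\cap(Y_0\times[-L,L])$, and let $L$ and $Y_0$ increase.

For truncated $g$ and almost every $E$, the Cauchy–Schwarz inequality gives

$$
\Bigl|\int gG\,(\chi\circ\pi)\,d\nu_E\Bigr|\le\sqrt L\,\|G\|_{L^2(\nu_E)}\|\chi\|_{L^2(Y_0)}.
$$

Therefore $\pi_*(gG\nu_E)$ has a density $B_EG\in L^2(Y_0)$. The operator $B_E$ has norm at most $\sqrt L$ and vanishes for $|E|>L$.

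3) Put $\mathcal H=L^2(Y_0)$ and $u(E,\tau)=B_EU_E^\tau f$. This function is weakly measurable, and hence measurable. Condition (a) holds because

$$
M(E)\le\sqrt L\,\|f\|_{L^2(\nu_E)}\mathbf 1_{[-L,L]}(E).
$$

Condition (b) holds by item 1, with $\bar u=B_E\bar f$. Finally,

$$
\int u\bigl(E,ta(s,E)\bigr)\,dE=\Pi\bigl(g\cdot f\circ\varphi_s^{-t}\bigr),\qquad\int\bar u\,dE=\Pi(g\bar f).
$$

Theorem 1 gives convergence in $L^2(Y_0)$, and so in $L^1(\kappa)$, outside a set of dimension at most one.

Take the union of these exceptional sets over a countable dense family of pairs $(f,g)$ with $g$ truncated. Both sides of (5.2) are bilinear and have $L^1$ norm at most $\|f\|_2\|g\|_2$. Hence (5.2) extends to all $f,g\in L^2$.

4) In the general case, take the union of the exceptional sets for the spaces $X_k$. Outside it, (5.2) holds for bounded $f,g$ supported in some $X_k$. Both sides have norm at most $\|f\|_p\|g\|_{p'}$, so approximation settles the case $1<p<\infty$.

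If $p=1$ or $p=\infty$, approximate only the integrable function by bounded functions supported in some $X_k$. Since $X_k$ is invariant, the other function may then be restricted to $X_k$ without changing either side. ∎

## 6. Hamiltonian systems and flat surfaces

We begin with the family (2.2).

**Corollary 3.** *Let $H$ be a smooth proper function on a symplectic manifold, with $dH\ne0$ almost everywhere. For all $(s_1,s_2)\in\mathbb R^2$ outside a set of dimension at most one, every integrable solution of the Liouville equation with Hamiltonian*

$$
H+s_1H^2+s_2H^3
$$

*converges weakly in $L^1$ to its time average. If the phase space is a cotangent bundle and $\partial H/\partial p\ne0$ almost everywhere, then outside a set of the same kind the density in configuration space converges in the $L^1$ norm.*

*Proof.* The sets $\{|H|\le k\}$ are invariant and have finite measure. A smooth map that is a submersion almost everywhere pulls null sets back to null sets. This gives (5.1), first for $Y$ a point and then for $Y$ the configuration space. Apply Theorem 2 with $p=1$, taking $g=1$ for the second assertion. ∎

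Thus an arbitrarily small choice of $(s_1,s_2)$, which leaves the trajectories on almost every energy level unchanged, makes any such system tend to equilibrium. Invariant tori and chaotic regions may coexist in any proportion.

For Kozlov's system (1.2), take $H=\omega_1$. If the motion is ergodic for almost all $\omega$, then $\bar f$ is the average of $f$ over $x$. So formula (8.4) of [1] holds for the field $a(s,\omega_1)v(x,\omega)$, for every $v$ and all $s$ outside a set of dimension at most one. Without ergodicity it remains true with time averages in place of space averages.

Theorem 2 also contains both diffusion theorems of [1]. For $\dot x=\omega$, take $H=|\omega|$ and the family (2.2), and choose one non-exceptional $s$ with $s_1,s_2>0$. The substitution $\omega\mapsto a(s,|\omega|)\omega$ is a diffeomorphism of $\mathbb R^n\setminus\{0\}$ that conjugates $\varphi_s^t$ to the original flow. Its Jacobian is a first integral and can be absorbed into $f$ and $g$. Hence (1.1) holds for the original flow, for all conjugate exponents.

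Boshernitzan's conjecture, in the form recorded by Thomine [4], asserts (1.1) for the geodesic flow on the unit tangent bundle of a compact translation surface.

**Corollary 4.** *In every Teichmüller disc, this conjecture holds outside a set of dimension at most one. For the remaining surfaces, the spatial density of any integrable unit-speed ensemble tends to a constant in $L^1$.*

*Proof.* Take $X=\Sigma\times(0,2\pi)$ with the null set of singular trajectories removed. Put $H=\theta$ and $Y=\Sigma$, and use the family (4.2). The angular weight $a^2$ is bounded above and below and can be absorbed into $g$. By [15], $\bar f$ depends only on $\theta$, so the limiting spatial density is constant. ∎

## 7. The size of the exceptional set

The harmonic oscillator shows that $Z$ can be nonempty. In fact it can be as large as Theorem 2 allows.

**Theorem 3.** *There is a continuous function $\lambda:[0,1]\to[1,2]$ such that (1.1) fails for*

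$$
\dot x=(1+sE)\lambda(E),\qquad\dot E=0\qquad(x\bmod2\pi)
$$

*on a set of $s\in[0,1]$ of dimension one. Hence the bound of Theorem 2 is attained by the family $1+s_1E+\dots+s_dE^d$ for every $d\ge1$.*

*Proof.* Write $\|y\|$ for the distance from $y$ to the integers. We use the following fact twice.

(∗) For an integer $Q\ge1$ and $L\ge1$, every $y\in[0,1]$ outside a set of measure at most $2/L$ admits an integer $q$ with $Q/L<q\le Q$ and $\|qy\|\le1/Q$.

Indeed, Dirichlet's theorem supplies some $q\le Q$, and each $q\le Q/L$ serves a set of measure at most $2/Q$.

1) Put $L_1=16$, $N_j=L_j^{j+5}$ and $L_{j+1}=2N_j^2$. Apply (∗) with $Q=N_j/L_j$ and $L=L_j$. On a set $G$ of measure greater than $1/2$ we obtain, for all $j$, measurable integer-valued functions $r_j(E)$ with

$$
N_j/L_j^2<r_j\le N_j/L_j,\qquad\|r_jE\|\le L_j/N_j.
$$

Start from $\lambda_0=3/2$. Let $q_j$ be the multiple of $r_j$ nearest to $N_j\lambda_{j-1}$, taking the smaller in case of a tie, and put $\lambda_j=q_j/N_j$. Then $|\lambda_j-\lambda_{j-1}|\le1/L_j$. So the $\lambda_j$ stay in $[1,2]$ and converge to a function $\lambda$. Since $q_j/r_j\le2L_j^2$,

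$$
|\lambda-q_j/N_j|\le N_j^{-2},\qquad\|q_jE\|\le2L_j^3/N_j.\tag{7.1}
$$

By Lusin's theorem we may shrink $G$ to a compact set of positive measure on which $\lambda$ is continuous. Extend $\lambda$ continuously to $[0,1]$, with values in $[1,2]$.

2) Put $M_j=N_j/L_j^4$. Let $Z_0$ consist of those $s\in[0,1]$ that, for infinitely many $j$, satisfy

$$
|s-l/k|\le N_j^{-2}\quad\text{with integers }0\le l\le k,\quad 1\le k\le M_j.\tag{7.2}
$$

For such $j$, set $t_j=2\pi kN_j$. For $E\in G$, (7.1) and (7.2) give

$$
\frac{t_j}{2\pi}(1+sE)\lambda(E)=kq_j+lq_jE+O(M_j/N_j).
$$

This is within $O(1/L_j)$ of an integer.

Take $f=\mathbf 1_G(E)e^{ix}$ and $g=e^{-ix}$. Then $\bar f=0$, whereas $K(t_j)\to2\pi|G|>0$. So (1.1) fails for every $s\in Z_0$.

3) We use the mass transference principle of Beresnevich and Velani [16] in the following form. Let $0<\alpha<1$, and consider intervals in $[0,1]$ with radii $\rho_i\to0$. Suppose that almost every point of $[0,1]$ lies in infinitely many of the concentric intervals of radii $\rho_i^\alpha$. Then the points lying in infinitely many of the original intervals form a set of dimension at least $\alpha$.

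Apply (∗) with $Q=M_j$ and $L=L_j$. Every $s$ outside a set of measure $2/L_j$ lies within

$$
L_j/M_j^2=N_j^{-2+9/(j+5)}
$$

of one of the fractions in (7.2). For large $j$ this distance is at most $N_j^{-2\alpha}$. Since $\sum1/L_j<\infty$, the principle applies. Thus $\dim Z_0\ge\alpha$ for every $\alpha<1$. ∎

We end with two remarks on the limits of these results.

First, Theorem 1 needs two parameters to guarantee any convergence. Take $a=1+sE$ with $0<s<1$ and $1<E<2$, and put

$$
u(E,\tau)=\sum_{k\ge1}\chi(10^{-k}\tau)\,e^{i(\tau-10^k)/E},
$$

where $\chi$ is smooth, supported in $(1/2,4)$, and equal to $1$ on $[1,3]$. This function is bounded and Lipschitz in $\tau$. Integration by parts bounds its integral over any interval of length $T\ge2$ by $O(\log T)$, so (a) and (b) hold with $\bar u=0$. Yet at $t=10^k$ the integral in (3.1), with $w=1$, equals $e^{i10^ks}$ for every $s$. This example does not come from a flow, and it remains open whether $H+sH^2$ satisfies (1.1) for almost every $s$.

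Second, the results concern families. They do not decide (1.1) for a prescribed system, so Boshernitzan's conjecture for every surface remains open. The perturbation in Corollary 3 also does not preserve the form "kinetic plus potential energy". Finally, in the action variable $\int dE/\lambda(E)$, the system of Theorem 3 has a Hamiltonian of class $C^1$. We do not know whether a smaller bound on $\dim Z$ holds for smooth or analytic Hamiltonians.

## References

1. V. V. Kozlov, Kinetics of collisionless continuous medium, *Regul. Chaotic Dyn.* 6 (2001), 235–251.
2. H. Poincaré, Réflexions sur la théorie cinétique des gaz, *J. Phys. Théor. Appl.* 5 (1906), 369–403.
3. V. V. Kozlov, D. V. Treschev, Weak convergence of solutions of the Liouville equation for nonlinear Hamiltonian systems, *Theoret. Math. Phys.* 134 (2003), 339–350; Evolution of measures in the phase space of nonlinear Hamiltonian systems, ibid. 136 (2003), 1325–1335.
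4. D. Thomine, Keplerian shear in ergodic theory, arXiv:1802.01418.
5. A. Boos, B. Saussol, Keplerian shear with Rajchman property, arXiv:2309.10437; Keplerian shear for Chacon transformations, arXiv:2601.05631.
6. M. Moreno, P. Rioseco, H. Van Den Bosch, Mixing in an anharmonic potential well, arXiv:2201.07019.
7. X. Liu, Y. Li, Statistical ensemble deviation estimates for nearly integrable Hamiltonian systems, arXiv:2602.17963.
8. J. Chaika, P. Hubert, Circle averages and disjointness in typical translation surfaces on every Teichmüller disc, arXiv:1510.05955.
9. J. Bourgain, Averages in the plane over convex curves and maximal operators, *J. Analyse Math.* 47 (1986), 69–85.
10. S. Gan, S. Guo, H. Wang, A restricted projection problem for fractal sets in $\mathbb R^n$, arXiv preprint, 2022.
11. M. Chen, S. Guo, T. Yang, A multi-parameter cinematic curvature, arXiv:2306.01606.
12. M. Pramanik, A. Seeger, $L^p$ regularity of averages over curves and bounds for associated maximal operators, *Amer. J. Math.* 129 (2007), 61–103.
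13. J. Bourgain, C. Demeter, L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, *Ann. of Math.* 184 (2016), 633–682.
14. S. Guo, Z. K. Li, P.-L. Yung, P. Zorin-Kranich, A short proof of $\ell^2$ decoupling for the moment curve, arXiv:1912.09798.
15. S. Kerckhoff, H. Masur, J. Smillie, Ergodicity of billiard flows and quadratic differentials, *Ann. of Math.* 124 (1986), 293–311.
16. V. Beresnevich, S. Velani, A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures, *Ann. of Math.* 164 (2006), 971–992.
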